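\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sleq}{\trianglelefteq}
\newcommand{\es}{\varnothing}
\setlist[enumerate]{label=(\alph*),itemsep=0pt}

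\title{Better-quasi-ordering Aronszajn lines by epimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Landraitis proved that the countable linear orders are well-quasi-ordered by epimorphisms. Polymeris and Mart\'inez-Ranero showed that stationary sets of endpoints make this fail for Aronszajn lines, and asked whether $\PFA$ restores it for normal lines. We show in $\ZFC$ that it fails for normal lines too, since a stationary set can be hidden in a condensation. We then prove that under $\PFA$ there is no further obstruction: the Aronszajn lines all of whose condensations are non-stationary are better-quasi-ordered by epimorphisms. These lines represent every embeddability class, and each is a countable scattered sum of points and strongly surjective orders. The method has two more applications. Under $\MA+\neg\CH$, a linear order embeds into a strongly surjective one if and only if it is short and has size less than the continuum. Under $\PFA$, Moore's universal line is, up to isomorphism, the only normal Aronszajn line without Countryman intervals.
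\end{abstract}

\maketitle

\section{Introduction}

For linear orders $A$ and $B$, write $B\sleq A$ if there is an \emph{epimorphism}, that is, a monotone surjection, from $A$ onto $B$. Write $B\preceq A$ if $B$ embeds into $A$. Choosing a point in each fiber shows that $B\sleq A$ implies $B\preceq A$. The order $A$ is \emph{strongly surjective} if the converse holds for every $B$.

In this paper we develop a general method for turning embeddings into epimorphisms. We use it to carry the theory of countable orders under $\sleq$ over to the Aronszajn lines.

\subsection*{Historical and mathematical context}

The countable orders are well understood under both relations. The rationals are universal, strongly surjective, and characterized by Cantor's theorem. Laver~\cite{Laver} proved that the countable orders are better-quasi-ordered, and hence well-quasi-ordered, by $\preceq$. Landraitis~\cite{Landraitis} proved that they are well-quasi-ordered by $\sleq$, and Camerlo, Carroy and Marcone~\cite{CCM15} proved that they are better-quasi-ordered by it.

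An \emph{Aronszajn line} is an uncountable order that contains no copy of $\omega_1$, of $\omega_1^\star$, or of an uncountable set of reals. A \emph{Countryman line} is an uncountable order whose square is a countable union of chains. Under $\PFA$ the Aronszajn lines behave like the countable orders with respect to $\preceq$. Moore~\cite{Moore06,Moore09} proved that any Countryman line $C$ and its reverse form a basis, and that there is a universal line $\eta_C$. Mart\'inez-Ranero~\cite{MR} proved the analogue of Laver's theorem.

Polymeris and Mart\'inez-Ranero~\cite{PM} began the study of $\sleq$ on this class and found an obstruction with no countable counterpart. Write an Aronszajn line as a continuous increasing union of countable sets $D_\xi$. An epimorphism has to respect, modulo a club, the set of $\xi$ for which the intervals left by removing $D_\xi$ have endpoints. This produces large $\sleq$-antichains. A line is \emph{non-stationary} if the $D_\xi$ can be chosen so that no such endpoints occur, and \emph{normal} if it is also $\aleph_1$-dense. They proved that normal Countryman lines are strongly surjective under $\MA_{\aleph_1}$, and left two problems open.

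\begin{question}\label{q:normal}
Under $\PFA$, does $\sleq$ well-quasi-order the normal Aronszajn lines?
\end{question}

\begin{question}\label{q:eta}
Under $\PFA$, is $\eta_C$ strongly surjective?
\end{question}

Strongly surjective orders were introduced in~\cite{CCM19}. It is shown there that they are \emph{short}, meaning that they contain neither $\omega_1$ nor $\omega_1^\star$, and that they have size at most $\cc$. The uncountable examples in~\cite{CCM19,Soukup,PM} come from isomorphism theorems or from $\diamondsuit^+$. Soukup~\cite{Soukup} raised the following.

\begin{question}\label{q:soukup}
Can a strongly surjective order have size greater than $\aleph_2$? Can it contain a $2$-entangled set of reals?
\end{question}

\subsection*{Main results}

The answer to Question~\ref{q:normal} is negative.

\begin{theorem}\label{thm:anti}
There is a $\sleq$-antichain of $2^{\aleph_1}$ normal Aronszajn lines.
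\end{theorem}

The lines in this antichain become stationary when suitable intervals are collapsed to points, which suggests the right hypothesis. An \emph{ideal} is a class $\cP$ of linear orders that contains the one-point order, is downward closed under $\preceq$, and is closed under finite sums. The \emph{condensation} $A/\cP$ is obtained by identifying $a\le b$ whenever $[a,b]\in\cP$.

\begin{definition}
A countable order or an Aronszajn line $A$ is \emph{tame} if, for every ideal $\cP$, the order $A/\cP$ is countable or non-stationary.
\end{definition}

Every countable order is tame, so our main theorem extends that of Landraitis.

\begin{theorem}\label{thm:main}
Assume $\PFA$. The tame orders are better-quasi-ordered by $\sleq$. Moreover, for every Aronszajn line $A$ there is a tame line $A'$ such that $A\sleq A'\preceq A$.
\end{theorem}

It rests on a transfer principle and on a decomposition in the style of Hausdorff.

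\begin{theorem}\label{thm:structure}
Assume $\PFA$ and let $A$ be tame.
\begin{enumerate}
\item If $\Q\times B$ embeds into every initial segment and every final segment of $A$, then $B\sleq A$.
\item $A$ is a sum of strongly surjective orders indexed by a countable scattered order.
\end{enumerate}
\end{theorem}

The method is not specific to Aronszajn lines, and it determines the suborders of strongly surjective orders.

\begin{theorem}\label{thm:short}
Assume $\MA+\neg\CH$. A linear order embeds into a strongly surjective order if and only if it is short and has size less than $\cc$.
\end{theorem}

The proof is explicit. Under $\MA_\kappa$, the finitely supported lexicographic power of any short order of size at most $\kappa$ is strongly surjective (Theorem~\ref{thm:power}). Since $\eta_C$ is such a power, Question~\ref{q:eta} has a positive answer. Both parts of Question~\ref{q:soukup} do as well. For the second, recall that $\MA_{\aleph_1}$ is consistent with the existence of $2$-entangled sets~\cite{AS81}.

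Finally, we obtain the analogue of Cantor's theorem.

\begin{theorem}\label{thm:cantor}
Assume $\PFA$. Every normal Aronszajn line with no Countryman interval is isomorphic to $\eta_C$. Up to isomorphism, there are exactly three normal Aronszajn lines that embed into each of their nontrivial intervals.
\end{theorem}

The other two are the normal Countryman lines, whose uniqueness is due to Abraham and Shelah~\cite{AS85}; see also~\cite{Moore09}.

\subsection*{Organization}

Section~\ref{sec:prelim} collects facts on Aronszajn lines and condensations, and Section~\ref{sec:anti} proves Theorem~\ref{thm:anti}. Section~\ref{sec:open} develops our method, and contains the only forcing argument. We apply it to short orders in Section~\ref{sec:short} and to normal lines in Section~\ref{sec:normal}. Theorems~\ref{thm:structure} and~\ref{thm:main} are proved in Sections~\ref{sec:tame} and~\ref{sec:bqo}.

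\subsection*{Notation and prerequisites}

All linear orders are nonempty, and $A^\star$ is the reverse of $A$. We write $A\equiv B$ if $A\preceq B\preceq A$, and $A\prec B$ if $A\preceq B$ and $B\npreceq A$. As in~\cite{PM}, $A\times B$ is the sum of $A$ copies of $B$. We let $\fA$ be the class of orders that are countable or Aronszajn. It is closed under suborders, epimorphic images, and sums indexed by its members.

An \emph{interval} is a nonempty convex set. It is \emph{nontrivial} if it has at least two points, and \emph{open} if it has no least and no greatest element. A \emph{segment} is a nonempty initial or final segment. A \emph{gap} of $R$ is a partition $(R^-,R^+)$ into an initial segment with no greatest element and a final segment with no least element. Every interval of a short order has a coinitial and cofinal increasing sequence indexed by an interval of $\Z$. A short order has no strictly decreasing $\omega_1$-sequence of intervals.

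If $0\in L$, then $L^{(\omega)}$ is the set of eventually $0$ sequences in $L^\omega$, ordered lexicographically. Thus $\eta_C=(C^\star+\{0\}+C)^{(\omega)}$. The \emph{cone} $[s]$ is the set of elements of $L^{(\omega)}$ that extend the finite sequence $s$. It is an interval isomorphic to $L^{(\omega)}$.

Better-quasi-orders are used as a black box. They are well-quasi-orders, they are closed under finite unions, and a quasi-order with an order-reflecting map into a better-quasi-order is itself one. See~\cite{Rosenstein,Todorcevic} for background.

\section{Aronszajn lines and their condensations}\label{sec:prelim}

A \emph{decomposition} of $A\in\fA$ is a continuous $\subseteq$-increasing sequence $\langle D_\xi:\xi<\omega_1\rangle$ of countable sets with union $A$. The \emph{complementary intervals} of $D_\xi$ are the maximal intervals of $A$ disjoint from $D_\xi$. There are countably many of them. We call $A$ \emph{non-stationary} if, for some decomposition, all complementary intervals are open. From now on this includes the countable orders.

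If $A$ is Aronszajn, the pairs $(\xi,I)$ with $I$ a complementary interval of $D_\xi$ form an Aronszajn tree, the \emph{tree of the decomposition}~\cite{Todorcevic}. Incomparable nodes correspond to disjoint intervals. Under $\MA_{\aleph_1}$ this tree is a countable union of antichains~\cite{BMR}.

\begin{lemma}\label{lem:ns}
\begin{enumerate}
\item Intervals of non-stationary orders are non-stationary.
\item Let $I\in\fA$ and let each $A_i$ be non-stationary. If $I$ is non-stationary, or if no $A_i$ has endpoints, then $\sum_{i\in I}A_i$ is non-stationary.
\item $\eta_C$ is normal.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $J$ be an interval and $D$ a witnessing decomposition. For all large $\xi$, the set $D_\xi\cap J$ is coinitial and cofinal in $J$. Its complementary intervals in $J$ are then complementary intervals of $D_\xi$.

(b) Take witnessing decompositions $D^i$ of $A_i$ with $D^i_0$ coinitial and cofinal. Take a decomposition $E$ of $I$, a witnessing one if possible, and put $D_\xi=\bigcup_{i\in E_\xi}D^i_\xi$. A complementary interval of $D_\xi$ is either a complementary interval of some $D^i_\xi$, or the sum of the $A_i$ over a complementary interval of $E_\xi$. It is open in both cases.

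(c) Every nontrivial interval contains a cone, so $\eta_C$ is $\aleph_1$-dense. Let $E$ be a decomposition of $C^\star+\{0\}+C$ with $0\in E_0$, and put $D_\xi=E_\xi^{(\omega)}$. If $x(k)\notin E_\xi$, then the open interval $[x|_{k+1}]$ contains $x$ and misses $D_\xi$.
\end{proof}

\begin{lemma}\label{lem:tame}
Intervals and countable sums of tame orders are tame. A non-stationary order that embeds into each of its nontrivial intervals is tame.
\end{lemma}
\begin{proof}
Fix an ideal $\cP$. If $J$ is an interval of $A$, then $J/\cP$ is isomorphic to an interval of $A/\cP$. If $A$ is a countable sum of orders $A_i$, only countably many classes meet two summands. So $A/\cP$ is a countable sum of points and of intervals of the orders $A_i/\cP$. In both cases Lemma~\ref{lem:ns} applies. For the last statement, $A/\cP$ is a point if $A\in\cP$, and is $A$ itself otherwise.
\end{proof}

Suppose that $\Q\times B\preceq B$. If $B\preceq X+Y$, then $B+B\preceq X+Y$, so $B$ embeds into $X$ or into $Y$. Hence $\cP_B=\{L:B\npreceq L\}$ is an ideal.

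\begin{lemma}\label{lem:cond}
Suppose that $\Q\times B\preceq B$. Let $\pi:A\to A/\cP_B$ be the quotient map and let $I$ be an interval of $A$.
\begin{enumerate}
\item $B\preceq I$ if and only if $\pi[I]$ is nontrivial.
\item Between any two points of $A/\cP_B$ there is a third.
\item $B$ embeds into every segment of $I$ if and only if $\pi[I]$ is open.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $1+B+1\preceq B$, and (b) follows from $B+1+B\preceq B$. For (c), apply (a) to the segments of $I$.
\end{proof}

No uncountable order embeds into both a Countryman line and its reverse~\cite{Todorcevic}, and every Aronszajn line has a normal suborder~\cite[Lemma~2.5]{PM}. Fix a normal Countryman line $C$.

\begin{theorem}[Moore, Mart\'inez-Ranero]\label{thm:known}
Assume $\PFA$.
\begin{enumerate}
\item For every Countryman line $K$, every Aronszajn line contains a copy of $K$ or of $K^\star$. If it is not Countryman, it contains both~\cite{Moore06,Moore09}.
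\item Every Aronszajn line embeds into $\eta_C$~\cite{Moore09}.
\item The Aronszajn lines are better-quasi-ordered by $\preceq$~\cite{MR}; see also~\cite{Barbosa}.
\end{enumerate}
\end{theorem}

By (c) and Laver's theorem, $\fA$ is better-quasi-ordered by $\preceq$. In particular, $\prec$ is well-founded on $\fA$. By (a), $C$ embeds into each of its uncountable suborders. Also,
\begin{equation}\label{eq:C}
\text{if $A\in\fA$ and $C^\star\npreceq A$, then $A\preceq C$.}
\end{equation}
This is clear for countable $A$. Otherwise $A$ is Countryman and contains $C$, so $A^\star\npreceq C$, and (a) with $K=A$ gives $A\preceq C$. In particular $C\times2\preceq C$. The same facts hold with $C$ and $C^\star$ exchanged. We use~\eqref{eq:C} only under $\PFA$, since it does not follow from $\MA_{\aleph_1}$~\cite{MT,Polymeris}.

\begin{lemma}\label{lem:tri}
Assume $\PFA$. Every Aronszajn line $B$ satisfies one of the following.
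\begin{enumerate}
\item $B$ is a countable sum of orders $B_r\prec B$.
\item For some $K\in\{C,C^\star\}$ we have $K\times B\preceq B$, and $B=\sum_{r\in R}B_r$ with $R\preceq K$ and each $B_r\prec B$.
\item $C\times B\preceq B$, $C^\star\times B\preceq B$, and $B\equiv\eta_C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a decomposition $D$ of $B$. If for some $\xi$ no complementary interval of $D_\xi$ contains a copy of $B$, then (a) holds. Otherwise the nodes containing a copy of $B$ form an uncountable subset of the tree of $D$, so they include an uncountable antichain. By Theorem~\ref{thm:known}(a) we get $K\times B\preceq B$ for some $K\in\{C,C^\star\}$. In particular $\Q\times B\preceq B$.

Suppose that $K^\star\times B\npreceq B$, and let $R=B/\cP_B$. If $K^\star\preceq R$, then $K^\star\times2\preceq R$. This gives disjoint intervals of $B$, ordered like $K^\star$, each containing a copy of $B$, which is a contradiction. So $R\preceq K$ by~\eqref{eq:C}. No class contains a copy of $B$, by Lemma~\ref{lem:cond}(a). Thus (b) holds.

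Suppose now that both products embed into $B$. Let $L^-=\omega\times C^\star$ and $L^+=\omega^\star\times C$. Classifying sequences by the position and value of their first nonzero term gives
\[
\eta_C\cong L^-\times\eta_C+1+L^+\times\eta_C.
\]
There is also an embedding $j$ of $L^-\times B+1+L^+\times B$ into $B$. Define $e:\eta_C\to B$ by recursion on the number of nonzero terms. The zero sequence goes to the image under $j$ of the middle point, and $e(\ell,x)=j(\ell,e(x))$. By induction $e$ is strictly increasing. Theorem~\ref{thm:known}(b) now gives (c).
\end{proof}

\section{An antichain of normal lines}\label{sec:anti}

We work in $\ZFC$ and use the following consequence of~\cite[Theorem~4.5, Corollary~4.6 and Lemma~5.2]{PM}. There are a Countryman line $T$ and $\aleph_1$-dense suborders $C_S\subseteq T$, for $S\subseteq\omega_1$, such that $S\setminus S'$ is non-stationary whenever $C_{S'}\sleq C_S$.

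\begin{proof}[Proof of Theorem~\ref{thm:anti}]
Let $N$ be a normal suborder of $T^\star$. Each $C_S\times N$ is $\aleph_1$-dense, so it is normal by Lemma~\ref{lem:ns}(b).

Let $f:C_S\times N\to C_{S'}\times N$ be an epimorphism. The image of a block $\{x\}\times N$ is an interval that embeds into $N$. If it met two blocks, it would contain a copy of an uncountable suborder of $T$. This is impossible because $N\subseteq T^\star$. So $f$ maps blocks into blocks and induces an epimorphism from $C_S$ onto $C_{S'}$. Hence $S\setminus S'$ is non-stationary.

Take pairwise disjoint stationary sets $S_{\xi,i}$ for $\xi<\omega_1$ and $i<2$. For $z\in2^{\omega_1}$ put $S_z=\bigcup_\xi S_{\xi,z(\xi)}$. The lines $C_{S_z}\times N$ form an antichain.
\end{proof}

\begin{remark}\label{rmk:hide}
The obstruction can be confined to a single condensation. Assume $\PFA$. Let $N$ be any tame order such that $\Q\times N$ embeds into every segment of $N$ and $T\times N\npreceq N$. Since $T$ embeds into every nontrivial interval of $C_{S'}$, the same proof shows that the lines $C_{S_z}\times N$ form an antichain. If $N\notin\cP$, the condensation of $C_S\times N$ by $\cP$ is $C_S\times(N/\cP)$, which is non-stationary by Lemma~\ref{lem:ns}(b). If $T\times N\in\cP$, it is a point. In the remaining case it is $C_S$.
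\end{remark}

\section{Epimorphisms with open fibers}\label{sec:open}

Throughout this section $\kappa$ is an infinite cardinal and $\MA_\kappa$ holds.

Let $R\subseteq L$. A monotone retraction of $L$ onto $R$ exists unless some point of $L$ fills a gap of $R$ or lies beyond an end at which $R$ has no endpoint. Our plan is to split $R$ into countably many pieces, none of which sees the filled gaps, and to deal with one piece at a time.

\subsection{Avoiding gaps}

The first lemma is a variant of the usual argument for normality of trees under Martin's Axiom~\cite{Fleissner}. The proof of the chain condition is that of Baumgartner, Malitz and Reinhardt~\cite{BMR}.

\begin{lemma}\label{lem:cover}
Let $\cT$ be a family of sets with no uncountable chain, any two of which are disjoint or comparable under inclusion. Let $X$ be a set and $\mathcal H$ a family of nonempty chains in $\cT$, both of size at most $\kappa$. Suppose that $X\cap\bigcap h=\es$ for all $h\in\mathcal H$. Then $X=\bigcup_{n<\omega}X_n$, where for all $n<\omega$ and $h\in\mathcal H$ some member of $h$ is disjoint from $X_n$.
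\end{lemma}
\begin{proof}
A condition is a finite subset $p$ of the disjoint union of $\omega\times X$ and $\omega\times\cT$ such that $x\notin t$ whenever $(n,x),(n,t)\in p$. Conditions are ordered by reverse inclusion.

For $x\in X$, the conditions containing some $(n,x)$ are dense, as we may use a new $n$. For $n<\omega$ and $h\in\mathcal H$, the conditions containing $(n,t)$ for some $t\in h$ are dense, since any finite subset of $X$ misses a member of the chain $h$. A filter $G$ meeting these sets gives the required sets $X_n=\{x:(n,x)\in\bigcup G\}$.

It remains to check the ccc. Suppose that $\langle p_\xi:\xi<\omega_1\rangle$ is an antichain. After forming a $\Delta$-system and removing its root, we may assume that the $p_\xi$ are disjoint. We may also assume that $p_\xi$ mentions the points $x^i_\xi$ ($i<k$) and the sets $t^j_\xi$ ($j<l$), with $k$ and $l$ fixed.

Each member of $\cT$ is mentioned by only countably many $p_\xi$, and each point lies in only countably many members of $\cT$. After thinning out, we therefore have $x^i_\xi\notin t^j_\eta$ whenever $\xi<\eta$. So for all $\xi<\eta$ there are $i,j$ with $x^i_\eta\in t^j_\xi$.

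Let $\mathcal U$ be a uniform ultrafilter on $\omega_1$. There is a pair $(i,j)$ such that $\{\eta:x^i_\eta\in t^j_\xi\}\in\mathcal U$ for uncountably many $\xi$. The corresponding sets $t^j_\xi$ pairwise intersect, so they form an uncountable chain. This is a contradiction.
\end{proof}

Let $R$ be short and let $\sqsubset$ be a well-ordering of $R$. For $r\in R$, let $t_r$ be the largest interval whose $\sqsubset$-least point is $r$. If $r\sqsubset s$, then $t_s$ is either disjoint from $t_r$ or contained in $t_r\setminus\{r\}$. Thus $\cT(R)=\{t_r:r\in R\}$ is a tree under reverse inclusion. It has no uncountable chain, because $R$ is short.

\begin{lemma}\label{lem:gaps}
Let $R$ be short, let $H$ be a set of gaps of $R$, and suppose that $|R|,|H|\le\kappa$. Then $R=\bigcup_{n<\omega}R_n$, where for all $n$ and all $(R^-,R^+)\in H$, either $R_n\cap R^-$ is not cofinal in $R^-$, or $R_n\cap R^+$ is not coinitial in $R^+$.
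\end{lemma}
\begin{proof}
Say that an interval \emph{touches} the gap $(R^-,R^+)$ if it contains a final segment of $R^-$ or an initial segment of $R^+$. Let $h$ be a maximal chain of members of $\cT(R)$ that touch the gap. It is nonempty, since $R\in\cT(R)$. By Lemma~\ref{lem:cover}, it suffices to show that $I=\bigcap h$ is empty.

Suppose that $x\in I$, say $x\in R^-$. By convexity, every member of $h$ contains all points of $R^-$ above $x$. So $I$ touches the gap. Let $r$ be the $\sqsubset$-least point of $I$. One of the two sides of $I\setminus\{r\}$ still touches the gap; let $s$ be its $\sqsubset$-least point. Then $t_s$ touches the gap, meets every member of $h$, and omits $r$. So $t_s$ is properly contained in every member of $h$, contradicting maximality.
\end{proof}

\subsection{Building epimorphisms}

For the rest of this section, $Q$ is a dense short order without endpoints, of size at most $\kappa$.

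Every nontrivial interval of $Q$ contains a copy of $\Q$. Since $\kappa<\cc$, some irrational cut of this copy is not filled, so the interval contains a gap of $Q$. Choose a gap between each pair of points and apply Lemma~\ref{lem:gaps}. We obtain
\[
Q=\bigcup_{n<\omega}Q_n,
\]
where every nontrivial interval has a nontrivial subinterval disjoint from $Q_n$. We also fix a family $\cB$ of at most $\kappa$ intervals, each consisting of the points between two gaps, such that every nontrivial interval contains a member of $\cB$.

\begin{definition}
$Q$ \emph{carries} an order $R$ if every open interval of $Q$ has an epimorphism onto $R$ all of whose fibers are open.
\end{definition}

A \emph{matching} of an open interval $J\subseteq Q$ with an interval $U$ of an order $R$ is a family of pairs $(J_i,U_i)$ such that $J=\sum_iJ_i$, $U=\sum_iU_i$, and each $J_i$ is open. It \emph{settles} $r\in U$ if $\{r\}$ is one of the $U_i$.

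Defining epimorphisms piecewise along $\Z$-sequences is a standard device~\cite{CCM19,Soukup}. In the next lemma we repeat it $\omega$ times, using the sets $Q_n$ to make sure that no point is left over.

\begin{lemma}\label{lem:fusion}
Let $R=\bigcup_{n<\omega}R_n$ be short. Suppose that for all $n<\omega$, $t\in\cB$ and $u<v$ in $R$, some matching of $t$ with $[u,v]$ settles $u$, $v$ and every point of $R_n\cap[u,v]$. Then $Q$ carries $R$.
\end{lemma}
\begin{proof}
Let $J\subseteq Q$ be an open interval, $U\subseteq R$ a nontrivial interval, and $n<\omega$. We first find a matching of $J$ with $U$ such that
\begin{equation}\label{eq:step}
\text{if $U_i$ is nontrivial, then $J_i\cap Q_n=\es$ and $U_i\cap R_n=\es$.}
\end{equation}

Let $\langle q_k:k\in\Z\rangle$ be increasing, coinitial and cofinal in $J$. Choose $t_k\in\cB$ with $t_k\subseteq(q_k,q_{k+1})\setminus Q_n$. The set $s_k$ of points between $t_{k-1}$ and $t_k$ is an open interval, and $J=\sum_{k\in\Z}(s_k+t_k)$.

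Let $\langle u_k:k\in Z\rangle$ be increasing, coinitial and cofinal in $U$, where $Z$ is an interval of $\Z$. Whenever $k,k+1\in Z$, match $t_k$ with $[u_k,u_{k+1}]$ as in the hypothesis, and keep all pairs except the first and the last. Match $\{u_k\}$ with the union of $s_k$ and the pieces of $t_{k-1}$ and $t_k$ that were matched with $\{u_k\}$. If $k=\min Z$, add to this union all of $J$ below $s_k$. If $k=\max Z$, add all of $J$ above $s_k$. Each such union is a convex union of open intervals, so it is open. This gives~\eqref{eq:step}.

Now let $J$ be any open interval and start with the single pair $(J,R)$. At stage $n$, replace each pair whose second coordinate is nontrivial by a matching that satisfies~\eqref{eq:step}. Leave the other pairs unchanged. After stage $n$, every point of $R_n$ is settled, and every point of $J\cap Q_n$ lies in an interval matched with a singleton. So every $q\in J$ eventually lies in an interval matched with some $\{r\}$, and we put $f(q)=r$. The map $f$ is monotone and onto, and $f^{-1}(r)$ is the open interval matched with $\{r\}$.
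\end{proof}

\begin{corollary}\label{cor:sums}
$Q$ carries every countable order. If $Q$ carries $R$ and each $B_r$, then it carries $\sum_{r\in R}B_r$.
\end{corollary}
\begin{proof}
For the first statement, apply Lemma~\ref{lem:fusion} with each $R_n$ a singleton. The required matchings are finite, and $t$ can be cut at gaps into any finite number of open intervals. For the second, map onto $R$, and then map the fiber over $r$ onto $B_r$.
\end{proof}

The following is the central step.

\begin{theorem}\label{thm:sub}
Suppose that every open interval of $Q$ has an epimorphism with open fibers onto some order that contains a copy of $R$. Then $Q$ carries $R$. In particular, the class of orders carried by $Q$ is closed under suborders.
\end{theorem}
\begin{proof}
For $t\in\cB$, fix an epimorphism $f_t:t\to L_t$ with open fibers, where $R\subseteq L_t$. These orders embed into $Q$, so they are short and have size at most $\kappa$. Let $H$ be the set of gaps of $R$ that are filled by a point of some $L_t$. Then $|H|\le\kappa$. Write $R=\bigcup_nR_n$ as in Lemma~\ref{lem:gaps}. We verify the hypothesis of Lemma~\ref{lem:fusion}.

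Fix $n$, $t$ and $u<v$, and let $K=(R_n\cap[u,v])\cup\{u,v\}$. Partition $[u,v]$ into the singletons from $K$ and the maximal intervals disjoint from $K$. Let $W$ be the ordered set of parts. We define $g:L_t\to W$.

Points $\ell\le u$ go to $\{u\}$, points $\ell\ge v$ go to $\{v\}$, and each $\ell\in K$ goes to $\{\ell\}$. Any other $\ell$ divides $K$ into nonempty sets $K^-<\ell<K^+$. There are two cases.

\emph{Case 1: some point of $R$ lies strictly between $K^-$ and $K^+$.} These points form a member of $W$, and we let $g(\ell)$ be that member.

\emph{Case 2: there is no such point.} Then $\ell\notin R$, the set $K^-$ is cofinal in $\{r\in R:r<\ell\}$, and $K^+$ is coinitial in $\{r\in R:r>\ell\}$. Suppose that $K^-$ has no greatest element and $K^+$ has no least element. Then $\ell$ fills a gap of $R$, which belongs to $H$, and $R_n$ accumulates at this gap from both sides. This contradicts the choice of $R_n$. So we can let $g(\ell)=\{\max K^-\}$ if this exists, and $g(\ell)=\{\min K^+\}$ otherwise.

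The value $g(\ell)$ depends only on the position of $\ell$ relative to $K$, and $g$ is monotone and onto. The fibers of $g\circ f_t$ are convex unions of open intervals, so they are open. They give the required matching.
\end{proof}

\begin{lemma}\label{lem:power}
If $0\in L$ and $Q$ carries $L$, then $Q$ carries every suborder of $L^{(\omega)}$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:sub}, it is enough to treat $R=L^{(\omega)}$. Let $R_n$ be the set of sequences that are $0$ from position $n$ on. Each $R_n\cong L^n$ is short, so $R$ is short.

Given $n$ and $u<v$, take $m\ge n$ with $u,v\in R_m$. Partition $[u,v]$ according to the first $m$ terms. Each part contains at most one point of $R_m$. Split it into at most three intervals so that this point becomes a singleton. The resulting order of parts embeds into $L^m\times3$, so $Q$ carries it by Corollary~\ref{cor:sums} and Theorem~\ref{thm:sub}. This provides the matchings required by Lemma~\ref{lem:fusion}.
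\end{proof}

\section{Suborders of strongly surjective orders}\label{sec:short}

\begin{theorem}\label{thm:power}
Assume $\MA_\kappa$. Let $L$ be a short order of size at most $\kappa$, and suppose that $0\in L$ is not an endpoint. Then $L^{(\omega)}$ is strongly surjective.
\end{theorem}
\begin{proof}
The order $Q=L^{(\omega)}$ is short and has size at most $\kappa$. Every point can be raised or lowered by changing an arbitrarily late term. It follows that $Q$ is dense, that it has no endpoints, and that every nontrivial interval contains a cone.

Let $J$ be an open interval and let $[s]\subseteq J$. Then
\[
J=J^-+\sum_{\ell\in L}[s^\frown\ell]+J^+,
\]
where $J^-$ and $J^+$ may be empty. A point of $J^-$ remains in $J^-$ if it is raised at a late enough term. So $J^-$ is open if it is nonempty, and the same holds for $J^+$. Thus $J$ has an epimorphism with open fibers onto an order containing $L$.

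By Theorem~\ref{thm:sub}, $Q$ carries $L$. By Lemma~\ref{lem:power}, it carries all its own suborders. As $Q$ is an open interval of itself, it is strongly surjective.
\end{proof}

\begin{corollary}
Under $\MA_{\aleph_1}$, $\eta_C$ is strongly surjective.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
If $L$ is short and $|L|<\cc$, then $L$ embeds into $(L+\{0\}+L)^{(\omega)}$. This order is strongly surjective by Theorem~\ref{thm:power}.

Conversely, a strongly surjective order $S$ is short and has size at most $\cc$~\cite{CCM19}. We exclude $|S|=\cc$ by a counting argument due to Soukup~\cite{Soukup}.

Let $S_\alpha$ be the set of $r\in S$ such that $t_r$ has height $\alpha$ in $\cT(S)$. All heights are countable, and $\cc>\aleph_1$ is regular. So if $|S|=\cc$, there is a least $\alpha$ with $|S_\alpha|=\cc$, and $D=\bigcup_{\beta<\alpha}S_\beta$ has size less than $\cc$. If $r<s$ are in $S_\alpha$, then the $\sqsubset$-least point of $[r,s]$ lies in $D$. Hence distinct points of $S_\alpha$ determine distinct cuts of $D$.

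For $Y\subseteq S_\alpha$, choose an epimorphism $f_Y:S\to D\cup Y$. A point $y\in S_\alpha$ belongs to $Y$ if and only if some point of $S$ lies above $f_Y^{-1}(d)$ for all $d\in D$ with $d<y$, and below $f_Y^{-1}(d)$ for all $d\in D$ with $d>y$. So $Y$ is determined by $\langle f_Y^{-1}(d):d\in D\rangle$. Since $S$ is short, it has at most $\cc$ intervals. Therefore $2^\cc\le\cc^{|D|}=\cc$, a contradiction.
\end{proof}

\section{Normal lines}\label{sec:normal}

Non-stationarity enters our arguments through the next lemma.

\begin{lemma}\label{lem:discrete}
Assume $\MA_{\aleph_1}$ and let $Q$ be a normal Aronszajn line. Then $Q=\bigcup_{n<\omega}K_n$, where for each $n$ there is a partition of $Q$ into open intervals, each containing at most one point of $K_n$.
\end{lemma}
\begin{proof}
Take a decomposition $D$ whose complementary intervals are open. After passing to a club and inserting $D_0=\es$, we may assume that every point of $D_\xi$ is a limit of $D_\xi$ from both sides. Then no complementary interval has an immediate predecessor or successor in $Q$.

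For $\xi<\omega_1$, enumerate the complementary intervals of $D_{\xi+1}$ as $\langle I^\xi_j:j<\omega\rangle$. An \emph{interval of stage $(\xi,k)$} is a maximal interval disjoint from $D_\xi\cup\bigcup_{j<k}I^\xi_j$. Let $\cT$ be the set of intervals of all stages, and order the stages lexicographically.

The members of $\cT$ are open, and those of a given stage are pairwise disjoint. An interval of a later stage is contained in, or disjoint from, each interval of an earlier stage. Indeed, this is clear for a fixed $\xi$, and an interval of stage $(\xi',k')$ with $\xi'>\xi$ lies inside a single $I^\xi_j$. So chains in $\cT$ are well-ordered by reverse inclusion. They are countable because $Q$ is short.

Each $q\in Q$ lies in $D_{\xi+1}\setminus D_\xi$ for a unique $\xi$. Let $t_k(q)$ be the interval of stage $(\xi,k)$ that contains $q$. We claim that
\[
\bigcap_{k<\omega}t_k(q)=\{q\}.
\]
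If $q<q'$, choose $d\in D_{\xi+1}$ with $q<d<q'$. The interval $(q,d)$ is uncountable, so it contains some $I^\xi_j$. Then $q'\notin t_{j+1}(q)$. The case $q'<q$ is symmetric.

The map $q\mapsto(\xi,t_0(q))$ is countable-to-one into the tree of $D$, and this tree is a countable union of antichains. So $Q$ is a countable union of sets $X$ such that $t_0(q)\cap X=\{q\}$ for all $q\in X$. Apply Lemma~\ref{lem:cover} to each such $X$, with the chains $\{t_k(q):k<\omega\}$ for $q\in Q\setminus X$.

In this way we write $Q=\bigcup_nK_n$ so that, for each $n$, every point of $Q$ lies in a member of $\cT$ containing at most one point of $K_n$. The maximal such members form the required partition.
\end{proof}

The intersection of two open intervals is open or empty. So these partitions restrict to partitions of any open interval of $Q$ into open intervals.

\begin{proposition}\label{prop:carry}
Assume $\PFA$ and let $Q$ be a normal Aronszajn line.
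\begin{enumerate}
\item If $K\in\{C,C^\star\}$ embeds into every nontrivial interval of $Q$, then $Q$ carries every suborder of $K$.
\item If both $C$ and $C^\star$ do, then $Q$ carries every member of $\fA$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $J$ be an open interval and let $X\subseteq J$ be a copy of $K$. With the notation of Lemma~\ref{lem:discrete}, some $X\cap K_n$ is uncountable, so it contains a copy of $K$. The partition associated with $K_n$ gives an epimorphism on $J$ that has open fibers and is injective on this copy. Now apply Theorem~\ref{thm:sub}.

(b) By (a) and Corollary~\ref{cor:sums}, $Q$ carries $C^\star+\{0\}+C$. By Lemma~\ref{lem:power}, it carries every suborder of $\eta_C$. These include all members of $\fA$.
\end{proof}

\begin{proposition}\label{prop:iso}
Assume $\MA_{\aleph_1}$. Two normal Aronszajn lines that carry each other are isomorphic.
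\end{proposition}
\begin{proof}
Let $Q=\bigcup_nK_n$ and $Q'=\bigcup_nK'_n$ be as in Lemma~\ref{lem:discrete}. We build successively finer partitions of $Q$ and $Q'$ into intervals, with an isomorphism between the two orders of parts. Corresponding parts will be either both singletons or both open. We start with the pair $(Q,Q')$.

At stage $2n$, let $(J,J')$ be a pair of corresponding open parts. Write $J=\sum_{r\in R}J_r$, where each $J_r$ is open and contains at most one point of $K_n$. Since $R\preceq Q$, Theorem~\ref{thm:sub} shows that $Q'$ carries $R$. So $J'=\sum_{r\in R}J'_r$ with each $J'_r$ open. If $J_r$ contains a point $q\in K_n$, choose any $q'\in J'_r$. Then split $J_r$ at $q$ and $J'_r$ at $q'$, each into an open interval, a point and an open interval.

At stage $2n+1$, do the same for $K'_n$ with the roles exchanged. Every point of either line eventually forms a singleton part, and the correspondence between these parts is an isomorphism.
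\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cantor}]
Let $Q$ be normal with no Countryman interval. By Theorem~\ref{thm:known}(a), every nontrivial interval of $Q$ contains copies of both $C$ and $C^\star$. The same is true of $\eta_C$. So the two lines carry each other by Proposition~\ref{prop:carry}(b), and they are isomorphic.

Now let $Q$ be a normal line that embeds into each of its nontrivial intervals and has a Countryman interval. Then $Q$ is Countryman, so $Q\equiv K$ for some $K\in\{C,C^\star\}$. Propositions~\ref{prop:carry}(a) and~\ref{prop:iso} give $Q\cong K$. Finally, $C$, $C^\star$ and $\eta_C$ are pairwise non-isomorphic, and each embeds into all its nontrivial intervals.
\end{proof}

\section{The structure of tame lines}\label{sec:tame}

We assume $\PFA$ throughout this section, and begin with the transfer principle.

\begin{proof}[Proof of Theorem~\ref{thm:structure}(a)]
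The hypothesis implies that $B\in\fA$. We argue by induction on $B$ along $\prec$, for all tame $A$ at once.

Let $B'=\Q\times B$, so that $\Q\times B'\cong B'$. Let $\pi:A\to Q=A/\cP_{B'}$ be the quotient map. By Lemma~\ref{lem:cond}, $Q$ is dense and has no endpoints, so Section~\ref{sec:open} applies to it with $\kappa=\aleph_1$.

We claim that $B=\sum_{r\in R}B_r$, where $Q$ carries $R$ and each $B_r$ is a singleton or satisfies $B_r\prec B$. If $B$ is countable or satisfies Lemma~\ref{lem:tri}(a), this follows from Corollary~\ref{cor:sums}.

Otherwise, let $K\in\{C,C^\star\}$ be such that $K\times B\preceq B$. Then $B\equiv B'$ and $K\times(1+B)\preceq B$. The preimage of a nontrivial interval of $Q$ contains a copy of $B$, and hence one of $K\times(1+B)$. The first points of the blocks of this copy lie in different classes. So $K$ embeds into every nontrivial interval of $Q$. In particular $Q$ is an $\aleph_1$-dense Aronszajn line. Since $A$ is tame, $Q$ is normal.

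In case (b) of Lemma~\ref{lem:tri}, the claim now follows from Proposition~\ref{prop:carry}(a). In case (c), Proposition~\ref{prop:carry}(b) shows that $Q$ carries $B$, and we take $R=B$. This proves the claim.

Let $f:Q\to R$ be an epimorphism with open fibers, and let $A_r=(f\circ\pi)^{-1}(r)$. Each $A_r$ is tame by Lemma~\ref{lem:tame}. By Lemma~\ref{lem:cond}(c), every segment of $A_r$ contains a copy of $B'$, and hence of $\Q\times B_r$. So $B_r\sleq A_r$, either trivially or by the induction hypothesis. Summing these epimorphisms gives $B\sleq A$.
\end{proof}

\begin{definition}
A tame order $S$ is \emph{saturated} if $\Q\times S$ embeds into every segment of $S$.
\end{definition}

Saturated orders are strongly surjective by what we have just proved. So the next result implies Theorem~\ref{thm:structure}(b). Its proof follows the condensation arguments of Hausdorff and Laver~\cite{Laver,Rosenstein}.

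\begin{theorem}\label{thm:hausdorff}
Every tame order is a sum of singletons and saturated orders, indexed by a countable scattered order.
\end{theorem}
\begin{proof}
Let $\mathfrak S$ be the class of such sums. It is closed under sums indexed by countable scattered orders. Let $A$ be tame. For $a\le b$ in $A$, write $a\approx b$ if every interval contained in $[a,b]$ belongs to $\mathfrak S$. This defines an equivalence relation with convex classes.

Every interval contained in a class belongs to $\mathfrak S$, as we see by cutting it along a coinitial and cofinal sequence. So it suffices to show that there is only one class. Suppose not. If $a<b$ were in adjacent classes, every interval contained in $[a,b]$ would be a sum of at most two members of $\mathfrak S$, and we would have $a\approx b$. Hence $A/{\approx}$ is dense.

Choose inequivalent points $a<b$ such that $[a,b]$ is $\prec$-minimal. Then $[a',b']\equiv[a,b]$ for all inequivalent $a'<b'$ in $[a,b]$. By density, each such $[a',b']$ contains disjoint intervals of the same kind, ordered like $\Q$. Therefore
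\begin{equation}\label{eq:min}
\Q\times[a,b]\preceq[a',b'].
\end{equation}

Let $I\subseteq[a,b]$ be an interval. Remove from $I$ its intersections with the first and the last class that it meets, when these exist. If the remainder $S$ is nonempty, its image in $A/{\approx}$ is open, by density. Then every segment of $S$ contains two inequivalent points. Since $S$ is tame, \eqref{eq:min} shows that it is saturated.

Thus $I$ is a sum of at most three members of $\mathfrak S$. As $I$ was arbitrary, $a\approx b$, a contradiction.
\end{proof}

We can now prove the second part of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:represent}
For every $A\in\fA$ there is a tame order $A'$ such that $A\sleq A'\preceq A$.
\end{theorem}
\begin{proof}
We use induction along $\prec$. If $A$ is countable, take $A'=A$. Otherwise apply Lemma~\ref{lem:tri} to $A$.

In case (a), replace each summand $A_r$ by the order $A'_r$ given by the induction hypothesis. The resulting sum is tame by Lemma~\ref{lem:tame}.

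In case (c), take $A'=\eta_C$. It is tame by Lemmas~\ref{lem:ns} and~\ref{lem:tame}, and $A\sleq A'$ by Theorem~\ref{thm:structure}(a).

In case (b), we have $A=\sum_{r\in R}A_r$ with $R\preceq K$ and $K\times A\preceq A$. Since $K$ is $\aleph_1$-dense and has size $\aleph_1$, a recursion of length $\omega_1$ gives a map $c:K\to R$ all of whose fibers are dense. Put
\[
A'=\sum_{x\in K}A'_{c(x)}.
\]
Then $A'\preceq K\times A\preceq A$. Every nontrivial interval $J$ of $K$ contains a copy of $R\times2$. So it contains points $x_r$, increasing with $r\in R$, such that $c(x_r)=r$. Hence $A$ embeds into $\sum_{x\in J}A'_{c(x)}$.

Let $\cP$ be an ideal. If $A\in\cP$, then $A'/\cP$ is a point. Otherwise no two points from different summands are identified, so
\[
A'/\cP=\sum_{x\in K}A'_{c(x)}/\cP.
\]
This is non-stationary by Lemma~\ref{lem:ns}(b). Thus $A'$ is tame. Every segment of $A'$ contains a copy of $A$, and $\Q\times A\preceq A$. So $A\sleq A'$ by Theorem~\ref{thm:structure}(a).
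\end{proof}

\section{Better-quasi-ordering the tame lines}\label{sec:bqo}

We continue to assume $\PFA$. Following the treatment of countable orders in~\cite{CCM15}, we obtain epimorphisms from continuous embeddings of completions.

\begin{theorem}[van Engelen, Miller and Steel~\cite{vEMS}]\label{thm:vems}
Let $\Lambda$ be a better-quasi-order. Consider pairs $(L,l)$, where $L$ is a countable linear order and $l:L\to\Lambda$. Put $(L,l)\le(L',l')$ if there is a continuous order embedding $g:L\to L'$ such that $l(x)\le l'(g(x))$ for all $x\in L$. This relation is a better-quasi-order.
\end{theorem}

Call a tame order $P$ \emph{big} if $\Q\times P\preceq P$.

\begin{lemma}\label{lem:big}
If $P$ is big and $B\preceq P$, then some interval of $P$ has an epimorphism onto $B$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cond}, $P/\cP_P$ is dense and has more than one point. Remove its endpoints, if any, and let $S$ be the preimage of the rest. Every segment of $S$ contains a copy of $P$, and hence of $\Q\times B$. Apply Theorem~\ref{thm:structure}(a).
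\end{proof}

\begin{lemma}\label{lem:form}
Every tame order can be written as $\sum_{x\in L}A_x$, where $L$ is countable and scattered and each $A_x$ is a singleton or is big. Moreover, we can arrange that whenever $A_x$ is big, $x$ has an immediate predecessor and an immediate successor in $L$, and their summands are singletons.
\end{lemma}
\begin{proof}
Start with Theorem~\ref{thm:hausdorff}. Every segment of a saturated summand $S$ contains a copy of $1+S+1$. So there is an increasing, coinitial and cofinal sequence $\langle s_k:k\in\Z\rangle$ in $S$ with $(s_k,s_{k+1})\equiv S$ for all $k$. These intervals are big. Rewrite $S$ as $\sum_{k\in\Z}\bigl(\{s_k\}+(s_k,s_{k+1})\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:represent}, only the first statement remains to be proved. Let $\Lambda$ consist of the big orders, ordered by $\preceq$, together with four new labels: \emph{point}, \emph{gap}, \emph{left} and \emph{right}. Each new label is comparable only with itself. By Theorem~\ref{thm:known}(c) and Laver's theorem, $\Lambda$ is a better-quasi-order.

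Write a tame order $A$ as $\sum_{x\in L}A_x$, as in Lemma~\ref{lem:form}. Let $\bar L$ be obtained from $L$ by filling each gap with one point and adding a new least and a new greatest element. Then $\bar L$ is complete. It is countable, because a countable scattered order has only countably many gaps~\cite{Rosenstein}. Label $x\in L$ by $A_x$ if $A_x$ is big, and by \emph{point} otherwise. Label the filled gaps by \emph{gap}, and the two new ends by \emph{left} and \emph{right}.

We need one property of this labeling:
\begin{equation}\label{eq:adj}
\text{of any two adjacent elements of $\bar L$, at least one is labeled \emph{point}.}
\end{equation}
Indeed, a filled gap has no neighbor, the neighbors of an element with a big label are labeled \emph{point}, and the two new ends are not adjacent.

Let $A'=\sum_{y\in L'}A'_y$ be another tame order, treated in the same way. Suppose that $g:\bar L\to\bar L'$ is as in Theorem~\ref{thm:vems}. It suffices to show that $A\sleq A'$.

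Because of the labels, $g$ preserves both ends, and $g(x)\in L'$ if and only if $x\in L$. We define $f:A'\to A$ on each summand $A'_y$.

\emph{Case 1: $y=g(x)$ and $A_x$ is a singleton.} Send $A'_y$ to this singleton.

\emph{Case 2: $y=g(x)$ and $A_x$ is big.} Then $A'_y$ is big and $A_x\preceq A'_y$. By Lemma~\ref{lem:big}, we can map an interval of $A'_y$ onto $A_x$. Send the points of $A'_y$ below this interval to the singleton that precedes $A_x$. Send the points above it to the singleton that follows $A_x$.

\emph{Case 3: $y$ is not in the range of $g$.} Let
\[
x_0=\sup\{x\in\bar L:g(x)<y\},\qquad x_1=\inf\{x\in\bar L:g(x)>y\}.
\]
By continuity, $g(x_0)<y<g(x_1)$, so $x_0$ and $x_1$ are adjacent. If $x_0$ is labeled \emph{point}, send $A'_y$ to the singleton $A_{x_0}$. Otherwise $A_{x_1}$ is a singleton by~\eqref{eq:adj}, and we send $A'_y$ to it.

The map $f$ is monotone, and it is onto by Cases 1 and 2. Thus $A\sleq A'$, and Theorem~\ref{thm:vems} completes the proof.
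\end{proof}

\section{Concluding remarks and questions}

Under $\PFA$, every infinite $\sleq$-antichain and every infinite strictly $\sleq$-decreasing sequence of Aronszajn lines contains a line with a stationary condensation. Remark~\ref{rmk:hide} shows that one stationary condensation per line is enough to produce an antichain.

We have not described $\sleq$ among the lines that are not tame. The antichains of Section~\ref{sec:anti} and of~\cite{PM} use infinitely many disjoint stationary sets. Is there a version of Theorem~\ref{thm:main} for lines whose stationary invariants all lie in a fixed finite subalgebra of $\mathcal{P}(\omega_1)/\mathrm{NS}$? It would have to account for the order types that appear at the ends of complementary intervals, and not only for the presence of endpoints.

Beyond $\MA_{\aleph_1}$, we used $\PFA$ only through Theorem~\ref{thm:known}. In view of~\cite{MT,Polymeris}, it is natural to ask whether $\MA_{\aleph_1}$ together with Theorem~\ref{thm:known}(a) already implies Theorem~\ref{thm:main}.

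Finally, $\MA_{\aleph_1}$ implies that every short order of size $\aleph_1$ embeds into a strongly surjective order. By~\cite{Soukup}, this conclusion implies $2^{\aleph_0}=2^{\aleph_1}$. Does it imply that every Aronszajn tree is special?

\end{document}
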